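\documentclass[11pt, reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sq}{\square}
\newcommand{\mubar}{\overline{\mu}}
\newcommand{\lambdabar}{\overline{\lambda}}
\newcommand{\Sk}{S^{\circ}_{\lambda/\mu}}
\newcommand{\Sleft}{S^{\circ}_{\lambda^L/\mu^L}}
\newcommand{\Sright}{S^{\circ}_{\lambda^R/\mu^R}}
\newcommand{\subs}[1]{\langle #1\rangle}
\newcommand{\cA}[1]{\ensuremath{(\mathrm{A}_{#1})}}
\newcommand{\cB}[1]{\ensuremath{(\mathrm{B}_{#1})}}
\newcommand{\newword}[1]{\emph{\textbf{#1}}}

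\title{Splicing skew shaped positroids by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorsky, Kim, Scroggin and Simental showed that cutting a skew Young diagram at a column gives a quasi-cluster isomorphism from an open subset of the corresponding positroid variety to a product of two smaller ones. Their proof passes through braid varieties. We give a short direct proof. The splicing map cuts a matrix into two blocks and multiplies one of them by a unitriangular matrix computed from the other, which makes its inverse evident. To the right of the cut, it divides each cluster variable by the variable of the chosen column on the same diagonal, so the exchange ratios are preserved without any case analysis. The same formula shows that splicing is associative.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we use elementary linear algebra to prove the splicing theorem of Gorsky, Kim, Scroggin and Simental \cite[Theorem 1.1.2]{GKSS}.

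\subsection{Main results}

Fix $0<k<n$ and Young diagrams $\mu\subseteq\lambda$ in a rectangle with $k$ rows and $n-k$ columns. We draw them in French notation and write $\sq_{c,i}$ for the box in column $c$ from the right and row $i$ from the bottom. These data define the \newword{skew shaped positroid} $\Sk\subseteq\Gr(k,n)$. By work of Galashin and Lam \cite{GL}, it is a cluster variety. Its initial seed $\Sigma$ has one variable $x_{c,i}$ for each box of $\lambda/\mu$. For every diagram that we consider, we adopt the convention
\begin{equation}\label{eq: convention}
x_{c,i}=1\quad\text{if the integers $(c,i)$ do not index a box of the skew diagram.}
\end{equation}

Choose $1\le a\le n-k$. The columns $c\ge a$ form a skew diagram $\lambda^L/\mu^L$, and the columns $c<a$ form a skew diagram $\lambda^R/\mu^R$. They define varieties $\Sleft\subseteq\Gr(k,n-a+1)$ and $\Sright\subseteq\Gr(k,k+a-1)$, with seeds $\Sigma^L$ and $\Sigma^R$. Columns and boxes keep the names they have in $\lambda/\mu$, so the variables of these seeds are $x^L_{c,i}$ with $c\ge a$ and $x^R_{c,i}$ with $c<a$. Let
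\[
U_a=\{V\in\Sk \mid x_{a,i}(V)\ne0\text{ for all }i\},
\]
and let $\Sigma_a$ be the seed obtained from $\Sigma$ by freezing column $a$.

\begin{theorem}[Gorsky--Kim--Scroggin--Simental]\label{thm: main}
For all $\mu\subseteq\lambda$ and $a$ as above, the ring $\C[U_a]$ is the cluster algebra of $\Sigma_a$, and there is a quasi-cluster isomorphism
\[
\Phi_a:U_a\xrightarrow{\ \sim\ }\Sleft\times\Sright .
\]
It acts on the initial cluster variables by
\begin{equation}\label{eq: intro variables}
\Phi_a^*\,x^L_{c,i}=x_{c,i},\qquad \Phi_a^*\,x^R_{c,i}=\frac{x_{c,i}}{x_{a,\,c+i-a}}.
\end{equation}
\end{theorem}

The diagram may be disconnected and may have empty rows or columns. Our map $\Phi_a$ is the same as the one in \cite{GKSS}; see Remark \ref{rmk: same map}.

\begin{example}
As in \cite[Example 1.1.3]{GKSS}, take $k=5$, $n=12$, $\lambda=(7,7,5,3,1)$, $\mu=(3,1)$ and $a=6$. A point of $\Sk$ has a unique representative $V=(X\,|\,Y)$ with
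\[
X=(v_1|v_2|v_3|v_4|e_1|v_6),\qquad Y=(v_7|e_2|v_9|e_3|e_4|e_5),
\]
where $e_1,\dots,e_5$ is the standard basis. It lies in $U_6$ exactly when $(e_1|v_7|e_2|v_9|e_5)=gh$ with $g$ lower unitriangular and $h$ invertible upper triangular. In that case
\[
\Phi_6(V)=\bigl((e_1\,|\,Y),\ (g^{-1}X\,|\,e_2|e_3|e_4|e_5)\bigr).
\]
Only two cluster variables are rescaled: $\Phi_6^*x^R_{5,3}=x_{5,3}/x_{6,2}$ and $\Phi_6^*x^R_{5,4}=x_{5,4}/x_{6,3}$.
\end{example}

In \cite[Remark 1.1.5]{GKSS} it is expected that making two cuts in different orders gives maps that differ by monomials in frozen variables. Formula \eqref{eq: intro variables} shows that no such correction occurs.

\begin{corollary}\label{cor: associative}
Let $1\le a<a'\le n-k$. Splicing at the columns $a$ and $a'$ in either order gives the same isomorphism from $U_a\cap U_{a'}$ to the product of the three resulting skew shaped positroids.
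\end{corollary}

\subsection{Gaussian elimination}

The proof has three steps.
\begin{enumerate}
\item We describe $\Sk$ by $n$ conditions, each saying that a column of a matrix lies in the span of the next few columns in cyclic order (Lemma \ref{lem: equations}). No minor has to be tested for non-vanishing.
\item We cut the matrix as $(X\,|\,Y)$ and replace $X$ by $g(Y)^{-1}X$, where $g(Y)$ comes from one LU factorization. This is invertible because $Y$ is kept. Each of the $n$ conditions passes to one of the two factors (Lemmas \ref{lem: left} and \ref{lem: right}).
\item The rescaling in \eqref{eq: intro variables} is constant along each diagonal $c+i=\mathrm{const}$. The six variables in an exchange ratio pair up along diagonals, so the rescaling cancels.
\end{enumerate}

The outside results that we use serve only to define the terms of the theorem. They are the description of positroid varieties by affine permutations \cite{KLS}, the existence of their cluster structures \cite{GL}, and the stability of quasi-equivalence under mutation \cite{Fraser}. No result of \cite{GKSS} is assumed.

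For the top-dimensional positroid variety, splicing was introduced by Gorsky and Scroggin \cite{GS}, who worked with matrices and Cramer's rule. The proof for skew shapes in \cite{GKSS} computes the Grassmann necklace, identifies $\Sk$ with the product of a braid variety and a torus, splices configurations of flags, and translates back to matrices. It then compares exchange ratios in two lemmas of five cases each. We take from that paper the map itself and the idea of comparing minors through a triangular change of basis. Our formula \eqref{eq: intro variables} is the telescoped form of a product in \cite[Section 5.4]{GKSS}. Steps (1) and (2) replace the necklace and the braid variety, and step (3) replaces the case analysis.

The same authors later proved a splicing theorem for double Bott--Samelson varieties \cite[Section 6]{GKSS2}, which also uses an LU factorization at the cut. Applying it to $\Sk$ still requires the identification with a braid variety and a treatment of the torus factor. Mizuno \cite{Mizuno} used weaves to prove a different case of their conjecture on splicing braid varieties. The general theory of rescaling seeds by frozen monomials is due to Fraser \cite{Fraser} and to Lam and Speyer \cite{LS}.

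\section{Skew shaped positroid varieties}

\subsection{Positroid varieties}

We represent a point of $\Gr(k,n)$ by a $k\times n$ matrix $V=(v_1|\cdots|v_n)$ of rank $k$, and put $v_{j+n}=v_j$. Angle brackets denote linear span, and the span of an empty list is zero. Define
\[
f_V(j)=\min\{t\ge j\mid v_j\in\subs{v_{j+1},\dots,v_t}\},\qquad \Pi^\circ_f=\{V\in\Gr(k,n)\mid f_V=f\}.
\]
We use two standard facts from \cite[Section 5]{KLS}. First, $f_V$ is a $(k,n)$-bounded affine permutation. In particular,
\begin{equation}\label{eq: sum}
\sum_{j=1}^n\bigl(f_V(j)-j\bigr)=kn .
\end{equation}
Second, let $u\le w$ in $S_n$ with $w$ a $k$-Grassmannian permutation. Then the projection from the flag variety to $\Gr(k,n)$ identifies the open Richardson variety $(B_-uB\cap BwB)/B$ with $\Pi^\circ_f$, where $f=ut_kw^{-1}$ and $t_k=[1+n,\dots,k+n,k+1,\dots,n]$.

\subsection{Skew shaped positroids}

Let $\mubar_c\le\lambdabar_c$ be the heights of column $c$ in $\mu$ and $\lambda$. Both are weakly increasing in $c$, and $\sq_{c,i}\in\lambda/\mu$ if and only if $\mubar_c<i\le\lambdabar_c$. Put
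\begin{equation}\label{eq: b and l}
b_i=i+\#\{c\mid\mubar_c<i\},\qquad \ell_i=i+\#\{c\mid\lambdabar_c<i\}\qquad(1\le i\le k).
\end{equation}
Number the steps of the boundary path of $\mu$ by $1,\dots,n$, from the southeast corner of the rectangle to the northwest corner. The vertical step in row $i$ has number $b_i$, and the horizontal step in column $c$ has number $c+\mubar_c$. For $\lambda$ the corresponding numbers are $\ell_i$ and $c+\lambdabar_c$. Thus
\begin{equation}\label{eq: order}
b_i<c+\mubar_c\iff i\le\mubar_c,\qquad \ell_i<c+\lambdabar_c\iff i\le\lambdabar_c .
\end{equation}

Let $w_\mu$ be the permutation that lists the vertical steps of $\mu$ and then its horizontal steps, each in increasing order, and define $w_\lambda$ likewise. The variety $\Sk$ is defined in \cite{GKSS} as the open Richardson variety for $u=w_\lambda$ and $w=w_\mu$. Hence $\Sk=\Pi^\circ_f$, where $f=w_\lambda t_kw_\mu^{-1}$ is given by
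\begin{equation}\label{eq: f}
f(c+\mubar_c)=c+\lambdabar_c,\qquad f(b_i)=\ell_i+n .
\end{equation}

\subsection{Span conditions}

Let $e_1,\dots,e_k$ be the standard basis of $\C^k$, and let $E_i=\subs{e_{i+1},\dots,e_k}$. We call $V$ \newword{normalized} if $v_{b_i}=e_i$ for all $i$. The normalized matrices form an affine chart of $\Gr(k,n)$.

We will use the following \newword{deletion rule}. If certain members of a finite list of vectors each lie in the span of the members after them, then deleting all of them does not change the span. To see this, delete them from left to right.

\begin{lemma}\label{lem: equations}
The variety $\Sk$ consists of the normalized matrices that satisfy the following conditions for all $1\le c\le n-k$ and $1\le i\le k$:
\begin{align*}
\cA{c}\qquad& v_{c+\mubar_c}\in\subs{v_{c+\mubar_c+1},\dots,v_{c+\lambdabar_c}},\\
\cB{i}\qquad& \subs{v_1,\dots,v_{\ell_i}}\ \text{ meets }\ e_i+E_i .
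\end{align*}
\end{lemma}

\begin{proof}
Both $f_V$ and $f$ satisfy \eqref{eq: sum}. Hence $f_V=f$ if and only if $f_V(j)\le f(j)$ for all $j$, that is,
\begin{equation}\label{eq: membership}
v_j\in\subs{v_{j+1},\dots,v_{f(j)}}\qquad(1\le j\le n).
\end{equation}
For $j=c+\mubar_c$ this is \cA{c}. Suppose that every \cA{c} holds. By the deletion rule, $v_{b_1},\dots,v_{b_k}$ span $\C^k$, so we may normalize $V$. The same rule gives $\subs{v_{b_i+1},\dots,v_n}=E_i$. For $j=b_i$, condition \eqref{eq: membership} therefore reads $e_i\in E_i+\subs{v_1,\dots,v_{\ell_i}}$, which is \cB{i}.
\end{proof}

\section{Cluster structure on skew shaped positroids}

This section recalls the terms in which Theorem \ref{thm: main} is stated. Nothing in it is new.

\subsection{Background on cluster algebras}\label{subsec: background}

We write $\mathcal{A}(\Sigma)$ for the cluster algebra \cite{FZ} of a seed $\Sigma$, taken over $\C$ and with the frozen variables inverted. The \newword{exchange ratio} at a mutable vertex $s$ is $\widehat y_s=\prod_{r\to s}x_r\big/\prod_{s\to r}x_r$. A product of cluster varieties carries the disjoint union of their seeds.

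\begin{definition}[\cite{Fraser,FSB}]\label{def: quasi}
Two seeds in the same field, with the same quiver on their mutable vertices, are \newword{quasi-equivalent} if:
\begin{enumerate}
\item their frozen variables generate the same multiplicative group $\mathbb{P}$;
\item corresponding mutable variables differ by a factor in $\mathbb{P}$;
\item corresponding exchange ratios are equal.
\end{enumerate}
An isomorphism of cluster varieties is \newword{quasi-cluster} if the pullback of a seed of the target is quasi-equivalent to a seed of the source.
\end{definition}

Quasi-equivalence is preserved when both seeds are mutated at the same vertex \cite[Section 2]{Fraser}. Consequently, quasi-equivalent seeds generate the same cluster algebra.

\subsection{The initial seed}\label{subsec: seed}

For $\sq_{c,i}\in\lambda/\mu$, the variable $x_{c,i}$ is the Pl\"ucker coordinate with index set
\[
I'(c,i)=\{b_1,\dots,b_{\mubar_c}\}\cup\{c+\mubar_c,\dots,c+i-1\}\cup\{b_{i+1},\dots,b_k\},
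\]
evaluated on the normalized matrix. Identifying $\bigwedge^k\C^k$ with $\C$, we have
\begin{equation}\label{eq: x}
x_{c,i}=(e_1\wedge\dots\wedge e_{\mubar_c})\wedge(v_{c+\mubar_c}\wedge\dots\wedge v_{c+i-1})\wedge(e_{i+1}\wedge\dots\wedge e_k).
\end{equation}
The box $\sq_{c,i}$ is mutable if its northeast neighbor lies in $\lambda$, that is, if $c\ge2$ and $i<\lambdabar_{c-1}$. Otherwise it is frozen. The quiver has arrows from $\sq_{c,i}$ to those of $\sq_{c+1,i}$, $\sq_{c,i-1}$, $\sq_{c-1,i+1}$ that lie in $\lambda/\mu$, with arrows between frozen boxes omitted. This defines the seed $\Sigma$, and $\C[\Sk]=\mathcal{A}(\Sigma)$ by \cite{GL}.

With the convention \eqref{eq: convention}, the exchange ratio at every mutable box is
\begin{equation}\label{eq: y}
\widehat y_{c,i}=\frac{x_{c-1,i}}{x_{c,i-1}}\cdot\frac{x_{c+1,i-1}}{x_{c-1,i+1}}\cdot\frac{x_{c,i+1}}{x_{c+1,i}} .
\end{equation}
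In each of the three fractions, the two index pairs have the same sum.

\subsection{The plabic graph}

For completeness, we recall why $\Sigma$ is one of the seeds of \cite{GL}, condensing \cite[Section 4.3]{GKSS}. A reader who takes $\Sigma$ as the definition of the cluster structure can skip to Section \ref{sec: splicing}.

Let $G$ be a reduced plabic graph with decorated trip permutation $f$. Galashin and Lam prove that the Pl\"ucker coordinates of the source labels of its faces, together with the dual quiver and with the boundary faces frozen, form a seed for the coordinate ring of the cone over $\Pi^\circ_f$. Setting one frozen coordinate to $1$ gives a seed for $\C[\Pi_f^\circ]$. In our conventions, trips turn right at black vertices and left at white ones, and the trip starting at $j$ contributes $j$ to the labels of the faces on its right.

In each box of $\lambda/\mu$, draw a black vertex joined to the north and west sides, a white vertex joined to the south and east sides, and an edge between the two. Erase the half-edges that end on the path of $\mu$. Add a black lollipop for each empty column and a white one for each empty row. This is the graph of the Le-diagram of shape $\lambda$ with dots in $\lambda/\mu$, so it is reduced \cite[Section 20]{Postnikov}.

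A trip that enters a box from the north, east, south or west leaves it to the west, south, north or east, respectively, and an erased half-edge acts as a U-turn. So the trip from step $j$ of $\lambda$ zigzags southwest to step $j$ of $\mu$, and returns along a column or a row. This gives the permutation \eqref{eq: f}.

There is one face at the northeast corner of each box $\sq_{c,i}\in\lambda/\mu$. It lies to the right of the trip $j=c'+\mubar_{c'}$ exactly when $j\le c+i-1$ and $c\le c'$. It lies to the right of the trip $j=b_r$ exactly when $j\le c+i-1$ or $r>i$. Its label is therefore $I'(c,i)$, and it is a boundary face exactly when $\sq_{c,i}$ is frozen. The one remaining face borders $\mu$ and has label $\{b_1,\dots,b_k\}$, whose coordinate we have set to $1$. The three kinds of edges give the three kinds of arrows.

\section{Splicing for skew shaped positroids}\label{sec: splicing}

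Throughout this section we fix $a$ and put $p=\mubar_a$ and $q=\lambdabar_a$.

\subsection{Cutting the matrix}

Applying \eqref{eq: b and l} to the left and right diagrams gives
\begin{equation}\label{eq: indices}
(b_i^L,b_i^R)=\begin{cases}(i,\ b_i),& i\le p,\\ (b_i-a+1,\ a+i-1),& i>p,\end{cases}
\quad
(\ell_i^L,\ell_i^R)=\begin{cases}(i,\ \ell_i),& i\le q,\\ (\ell_i-a+1,\ a+i-1),& i>q.\end{cases}
\end{equation}
Cut a normalized matrix into two blocks:
\[
V=(X\,|\,Y),\qquad X=(v_1|\cdots|v_{a+p-1}),\qquad Y=(v_{a+p}|\cdots|v_n).
\]
By \eqref{eq: order}, the prescribed columns $e_1,\dots,e_p$ lie in $X$, and $e_{p+1},\dots,e_k$ lie in $Y$. By \eqref{eq: indices}, the normalized matrices for the left and right diagrams are exactly the matrices $(e_1|\cdots|e_p\,|\,Y)$ and $(X\,|\,e_{p+1}|\cdots|e_k)$ formed from such blocks.

For $c\ge a$, the condition \cA{c} and the functions \eqref{eq: x} involve only $Y$. We call $Y$, and also $V$, \newword{admissible} if \cA{c} holds for all $c\ge a$ and $x_{a,i}\ne0$ for all $i$.

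Suppose that $Y$ is admissible, and consider the square matrix
\[
M=(e_1|\cdots|e_p\,|\,v_{a+p}|\cdots|v_{a+q-1}\,|\,e_{q+1}|\cdots|e_k).
\]
Its leading principal minor of size $i$ is $x_{a,\min(i,q)}\ne0$. So there is a unique factorization $M=gh$ with $g$ lower unitriangular and $h$ upper triangular, and $g=g(Y)$ depends regularly on $Y$. By the deletion rule, the columns of $Y$ lie in $E_p$. Thus $M$ is block diagonal with first block the $p\times p$ identity matrix, and the same is true of $g$ and $h$. In particular, $g$ fixes $e_1,\dots,e_p$.

\begin{definition}\label{def: splicing}
For an admissible matrix $V=(X\,|\,Y)$, we define the normalized matrices
\[
V^L=(e_1|\cdots|e_p\,|\,Y),\qquad V^R=\bigl(g(Y)^{-1}X\,|\,e_{p+1}|\cdots|e_k\bigr),
\]
and we put $\Phi_a(V)=(V^L,V^R)$.
\end{definition}

When we apply the conditions \cA{c} and \cB{i} to $V^L$ or $V^R$, we mean the conditions for the left or right diagram, respectively.

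\subsection{Splicing: Left diagram}

The matrix $V^L$ makes sense for every normalized $V$. It is obtained by deleting the columns $v_{c+\mubar_c}$ with $c<a$.

\begin{lemma}\label{lem: left}
Let $V$ be normalized.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $c\ge a$, we have $x^L_{c,i}(V^L)=x_{c,i}(V)$, and $V^L$ satisfies \cA{c} if and only if $V$ does.
\item The matrix $V^L$ satisfies \cB{i} for all $i\le q$ if and only if $x_{a,i}(V)\ne0$ for all $i$.
\item Suppose that $V$ satisfies \cA{c} for all $c<a$. For $i>q$, the matrix $V^L$ satisfies \cB{i} if and only if $V$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In passing to the left diagram, the positions of the columns of the diagram and of the columns of $Y$ both drop by $a-1$. So the formulas involve the same vectors.

(b) For $1\le i\le q$ we have $\ell^L_i=i$, and $x_{a,i}$ is the leading principal minor of $V^L$ of size $i$. It is nonzero if and only if the first $i$ columns of $V^L$ span $\C^k/E_i$. This property implies \cB{i}. Conversely, it follows from $\cB{1},\dots,\cB{i}$, which provide a unitriangular basis of $\C^k/E_i$ in the span of these columns.

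(c) By \eqref{eq: order} we have $\ell_i\ge a+q$, so the conditions \cA{c} with $c<a$ involve only $v_1,\dots,v_{\ell_i}$. By the deletion rule, $\subs{v_1,\dots,v_{\ell_i}}$ is the span of the first $\ell_i-a+1=\ell_i^L$ columns of $V^L$.
\end{proof}

\subsection{Splicing: Right diagram}

\begin{lemma}\label{lem: right}
Let $V$ be admissible.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $c<a$ and $i\le q$, each of the conditions \cA{c} and \cB{i} holds for $V^R$ if and only if it holds for $V$. For $i>q$, the matrix $V^R$ always satisfies \cB{i}.
\item For $1\le c\le a$ and every integer $i\le\lambdabar_c$, we have
\[
x^R_{c,i}(V^R)=x_{c,i}(V)\big/x_{a,\,c+i-a}(V).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $gV^R=(u_1|\cdots|u_{k+a-1})$. Then $u_j=v_j$ for $j<a+p$, and $u_{a+i-1}=ge_i$ for $i>p$. The $i$-th column of the equation $M=gh$ reads
\[
v_{a+i-1}=\sum_{p<j\le i}h_{ji}\,u_{a+j-1}\qquad(p<i\le q),
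\]
and $h_{p+1,p+1}\cdots h_{ii}=x_{a,i}$. So whenever $r\le a+p$ and $t<a+q$, the lists $v_r,\dots,v_t$ and $u_r,\dots,u_t$ differ by a triangular matrix of determinant $x_{a,t-a+1}$. (For $t<a+p$ it is the identity matrix, in agreement with \eqref{eq: convention}.) Hence
\begin{equation}\label{eq: key}
\subs{v_r,\dots,v_t}=\subs{u_r,\dots,u_t},\qquad v_r\wedge\dots\wedge v_t=x_{a,t-a+1}\;u_r\wedge\dots\wedge u_t .
\end{equation}

(a) Since $g$ is lower unitriangular, it preserves each set $e_i+E_i$. We may therefore test all the conditions on $gV^R$ in place of $V^R$. For \cA{c}, use $u_{c+\mubar_c}=v_{c+\mubar_c}$ and apply \eqref{eq: key} with $(r,t)=(c+\mubar_c+1,\,c+\lambdabar_c)$. For \cB{i} with $i\le q$, apply it with $(r,t)=(1,\ell_i)$, noting that $\ell_i^R=\ell_i<a+q$. For $i>q$, the column of $V^R$ in position $\ell_i^R=a+i-1$ is $e_i$, so \cB{i} holds.

(b) If $c=a$, both sides are $1$. If $i\le\mubar_c$, then $c+i-a\le p$, and again both sides are $1$. Otherwise $\sq_{c,i}$ lies in the right diagram. Apply $g$ to every vector in the formula \eqref{eq: x} for $V^R$. Since $\det g=1$ and $g$ fixes both $e_1\wedge\dots\wedge e_{\mubar_c}$ and $e_{i+1}\wedge\dots\wedge e_k$, we get
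\[
x^R_{c,i}(V^R)=(e_1\wedge\dots\wedge e_{\mubar_c})\wedge(u_{c+\mubar_c}\wedge\dots\wedge u_{c+i-1})\wedge(e_{i+1}\wedge\dots\wedge e_k).
\]
Now apply \eqref{eq: key} with $(r,t)=(c+\mubar_c,\,c+i-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

\begin{proof}
\textbf{Step 1: the isomorphism.} We claim that for admissible $V$,
\begin{equation}\label{eq: iff}
V\in\Sk\iff V^L\in\Sleft\ \text{ and }\ V^R\in\Sright .
\end{equation}
We check the conditions of Lemma \ref{lem: equations}, using Lemmas \ref{lem: left} and \ref{lem: right}(a). The condition \cA{c} for $V$ is equivalent to \cA{c} for $V^L$ if $c\ge a$, and to \cA{c} for $V^R$ if $c<a$. So we may assume that all of these hold. For $i\le q$, the condition \cB{i} for $V$ is equivalent to \cB{i} for $V^R$, and it holds for $V^L$. For $i>q$, it is equivalent to \cB{i} for $V^L$, and it holds for $V^R$. This proves \eqref{eq: iff}.

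The set $U_a$ consists of the admissible matrices in $\Sk$, so $\Phi_a$ is a morphism from $U_a$ to $\Sleft\times\Sright$. Conversely, if $(e_1|\cdots|e_p\,|\,Y)\in\Sleft$, then $Y$ is admissible by Lemma \ref{lem: left}(a),(b). Therefore
\[
\bigl((e_1|\cdots|e_p\,|\,Y),\ (X'\,|\,e_{p+1}|\cdots|e_k)\bigr)\longmapsto\bigl(g(Y)X'\,|\,Y\bigr)
\]
is a morphism on $\Sleft\times\Sright$. Its values are admissible matrices, and it is inverse to the formula of Definition \ref{def: splicing}. By \eqref{eq: iff}, it takes values in $U_a$. Thus $\Phi_a$ is an isomorphism. Formula \eqref{eq: intro variables} follows from Lemmas \ref{lem: left}(a) and \ref{lem: right}(b).

\smallskip
\noindent\textbf{Step 2: the seeds.} We compare $\Phi_a^*(\Sigma^L\sqcup\Sigma^R)$ with $\Sigma_a$. Column $a$ is the rightmost column of the left diagram, so it is frozen in both seeds. Every other box is mutable in both or frozen in both. Arrows join equal or adjacent columns, so the two quivers agree on their mutable vertices. By \eqref{eq: intro variables}, the variables of column $a$ are the same in both seeds, and each remaining variable is unchanged or divided by one of them. This gives conditions (1) and (2) of Definition \ref{def: quasi}.

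For condition (3), let $\sq_{c,i}$ be mutable. If $c>a$, then \eqref{eq: y} involves only columns $c'\ge a$, where nothing is rescaled. Suppose that $c<a$. Since $c\ge2$ and $i+1\le\lambdabar_{c-1}$, all six index pairs $(c',i')$ in \eqref{eq: y} satisfy $1\le c'\le a$ and $i'\le\lambdabar_{c'}$. By Lemma \ref{lem: right}(b), each of the six terms is divided by a factor that depends only on $c'+i'$. These factors cancel in each of the three fractions, so $\Phi_a^*\,\widehat y^{\,R}_{c,i}=\widehat y_{c,i}$.

The two seeds are therefore quasi-equivalent. It follows that
\[
\C[U_a]=\Phi_a^*\,\mathcal{A}(\Sigma^L\sqcup\Sigma^R)=\mathcal{A}(\Sigma_a),
\]
and that $\Phi_a$ is quasi-cluster.
\end{proof}

\begin{remark}\label{rmk: same map}
Our $V^L$ is the left matrix of \cite[Section 5.3]{GKSS}. The right matrix of \cite[Section 5.4]{GKSS} has the form $(X\,|\,\tilde ge_{p+1}|\cdots|\tilde ge_k)$ with $\tilde g$ lower unitriangular. For $i\le q$, the vector $\tilde ge_i$ is by definition the unique element of $e_i+E_i$ in the span of the first $i$ columns of $M$, so it equals $ge_i$. Hence $\tilde g^{-1}$ and $g^{-1}$ agree on the span of the first $q$ columns of $M$. By the deletion rule applied to $v_1,\dots,v_{a+q-1}$, this span contains the columns of $X$. So $\tilde g^{-1}$ carries that matrix to our $V^R$, and the two splicing maps coincide.
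\end{remark}

\subsection{Splicing twice}

\begin{proof}[Proof of Corollary \ref{cor: associative}]
By Theorem \ref{thm: main}, including \eqref{eq: intro variables}, both composites are isomorphisms from $U_a\cap U_{a'}$ to the triple product. The initial cluster variables generate the function field of that product, so it suffices to compare their pullbacks.

In either order, the variable at $\sq_{c,i}$ pulls back to $x_{c,i}$ if $c\ge a'$, and to $x_{c,i}/x_{a',c+i-a'}$ if $a\le c<a'$. Let $c<a$. Cutting at $a$ first gives $x_{c,i}/x_{a,c+i-a}$. By Lemma \ref{lem: right}(b), cutting at $a'$ first gives
\[
\frac{x_{c,i}\,/\,x_{a',c+i-a'}}{x_{a,c+i-a}\,/\,x_{a',c+i-a'}}=\frac{x_{c,i}}{x_{a,c+i-a}} .\qedhere
\]
\end{proof}

\end{document}
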